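\documentclass[prl,twocolumn,showkeys,showpacs]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bn}{{\bm n}}
\newcommand{\nb}{\bar{n}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Bose selection in large systems:\\
exact threshold scaling and condensation in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A driven-dissipative ideal Bose gas can select several single-particle states for large
occupation. The theory of this effect rests on a mean-field closure and on the limit of
infinite density at a fixed number $M$ of states. Here we remove both assumptions, starting
from two inequalities that the exact many-body steady state obeys for all rates and all
sizes. For random rates we prove that the occupations approach the selection pattern if and
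only if the density is large compared to $\sqrt{M}$. For continuous rates whose forward and
backward values have a constant sum, we solve the thermodynamic limit at every density.
There selection becomes a sequence of sharp phase transitions, with condensates in one, two,
or more states.
\end{abstract}

\pacs{05.30.Jp, 05.70.Ln, 02.50.Ga}
\keywords{Bose-Einstein condensation, driven-dissipative quantum systems,
non-equilibrium steady state, thermodynamic limit, random zero-sum games}

\maketitle

Bose-Einstein condensation in equilibrium is a property of large systems: it sets in at a
finite density as the volume tends to infinity. Many of the Bose gases studied today, such as
photons and polaritons in cavities \cite{Klaers,Carusotto}, are instead held in steady states
far from equilibrium. For an ideal gas in such a state, Vorberg, Wustmann, Ketzmerick, and
Eckardt discovered \emph{Bose selection} \cite{V13}. When particles are added to a system of
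fixed size, an odd number of states absorbs them and all others saturate. Two questions
arise once the system itself is large. What density does selection require? And can it become
a true phase transition of the many-body steady state?

The theory of Ref.~\cite{V13} factorizes density correlations. It has been augmented by
two-particle correlations \cite{V15}, connected to zero-sum games \cite{Knebel}, and applied
to large systems \cite{Needle,Schnell} and to gases with pump and loss
\cite{Leymann,V18,Ikeda}. The analytical results of these works rely on closed equations for
low moments. Rigorous results for related particle systems concern other regimes, such as
vanishing spontaneous rates \cite{KimSeo} or three cyclically coupled states \cite{Barre}.

In this letter we answer both questions from the full master equation, with $N$ particles and
$M$ states tending to infinity together. For the random-rate model, a crossover density of
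order $\sqrt M$ was inferred in Ref.~\cite{V13} from mean-field numerics and a scaling
estimate. We prove that this is the threshold of the exact steady state (Theorem~1). For a
class of rates that admits any continuous asymmetry between forward and backward jumps, we
determine the steady-state occupations in the thermodynamic limit at all densities
(Theorem~2). Complete proofs are given in the supplemental material.

Let $R_{ij}>0$ be the single-particle rate from state $j$ to state $i\ne j$, and set
$R_{ii}=0$. The probabilities of the Fock states $\bn=(n_1,\ldots,n_M)$ obey \cite{V13}
\begin{equation}\label{eq:master}
\dot p_\bn=\sum_{i,j}(R_{ij}p_{\bn_{ji}}-R_{ji}p_\bn)\,n_i(n_j+1),
\end{equation}
where $\bn_{ji}$ is $\bn$ with one boson moved from $i$ to $j$. We denote averages in the
unique steady state by $\la\cdot\ra$ and write
\begin{equation*}
\nb_i=\la n_i\ra,\quad n=\frac NM,\quad A=R-R^T,\quad \Gamma_i=\sum_jR_{ji}.
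\end{equation*}
The selection pattern is a probability vector $\nu$ with $\mu\equiv A\nu\le0$, that is, an
optimal strategy of the zero-sum game $A$. For generic rates it is unique, its support $S$
contains an odd number of states, and $\mu_k<0$ for $k\notin S$ \cite{V13,Knebel}. The states
in $S$ are called selected.

Our starting point is a pair of inequalities that hold for all $R$, $N$, and $M$:
\begin{gather}
(A\nb)_i\le\Gamma_i\qquad\text{for every } i, \label{eq:gain}\\
\sum_{i<j}(R_{ij}+R_{ji})\frac{(\nb_i-\nb_j)^2}{2T_{ij}}\le\sum_{i,j}\nb_iA_{ij},
\label{eq:entropy}
\end{gather}
with $T_{ij}=\la2n_in_j+n_i+n_j\ra$. The first says that no state has a mean stimulated gain
exceeding its spontaneous loss. It comes from a discrete version of the logarithmic Lyapunov
function of zero-sum dynamics \cite{Akin,Knebel}. The second says that unequal occupations
must be sustained by the asymmetry of the rates. It comes from an entropy balance in the
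spirit of Ref.~\cite{GPV}. Thus Eq.~(\ref{eq:gain}) enforces selection at high density, and
Eq.~(\ref{eq:entropy}) can exclude it at lower density.

Multiplying Eq.~(\ref{eq:gain}) by $\nu_i$ and summing gives
\begin{equation}\label{eq:depletion}
\sum_{k\notin S}|\mu_k|\,\nb_k\le\sum_i\nu_i\Gamma_i .
\end{equation}
This already yields a phase transition when the selected states are separated by a gap.
Suppose that $r_-\le R_{ij}\le r_+$, with positive bounds independent of $M$. Suppose also
that $S$ and the submatrix $A_S$ are independent of $M$, that $\nu$ spans the kernel of
$A_S$, and that $\mu_k\le-\Delta<0$ for $k\notin S$. For $n<r_-/r_+$ all $\nb_i$ then stay
bounded as $M\to\infty$. On the other hand, $|\nb_i-N\nu_i|\le CM$ with $C$ independent of
$N$ and $M$. So above a finite density every selected state is occupied macroscopically.

The random-rate model has no such gap, and about half of its states are selected
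\cite{V13,Brandl}. We take the $R_{ij}$ to be independent, with a common log-concave density
on $(0,\infty)$. This includes the exponential distribution of Ref.~\cite{V13}. Set
\begin{equation*}
g=n/\sqrt M,\qquad n_*=\min(n,\sqrt M).
\end{equation*}

\emph{Theorem 1.} There is a constant $C$, depending only on the distribution of the rates,
such that the following holds as $M\to\infty$.

(a) With probability tending to one, for all $N\ge M$,
\begin{equation}\label{eq:uniform}
\frac1N\sum_i|\nb_i-n|\le Cg^{1/2}.
\end{equation}

(b) Fix $0<\tau<1$. With probability tending to one, for all $N\ge M$, all but at most
$C\tau^{1/2}M$ of the non-selected states satisfy
\begin{equation}\label{eq:typical}
\tau n_*-1\le\nb_k\le n_*/\tau .
\end{equation}

(c) Fix $G\ge1$. With probability at least $1-CG^{-1/5}-o(1)$, for all $N$ with $g\ge G$,
\begin{equation}\label{eq:selected}
\sum_i|\nb_i/N-\nu_i|\le CG^{-1/10}.
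\end{equation}

Consequently, along any sequence $N(M)\ge M$,
\begin{equation}\label{eq:threshold}
\sum_i|\nb_i/N-\nu_i|\to0\quad\Longleftrightarrow\quad N/M^{3/2}\to\infty,
\end{equation}
where the convergence on the left is in probability. Far below this threshold the gas fills
the states evenly, even if it is deeply degenerate, and the selected states hold only half of
the particles. The occupation of a typical non-selected state first grows like $n$ and then
saturates at order $\sqrt M$, however many particles are added.

Part (c) requires more than the bound (\ref{eq:depletion}). The smallest $|\mu_k|$ and the
smallest nonzero singular values of $A_S$ tend to zero on their natural scales, so that
perturbation theory about $\nu$ is not uniform in $M$. We show instead that every
approximately optimal strategy of a large random skew-symmetric game is close to $\nu$.
Recent work on random games \cite{Cosson,Zhou} describes the value and the optimal strategies
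of matrices with independent entries. The result needed here concerns all approximate
solutions at once, under the constraint $A=-A^T$.

We now turn to the thermodynamic limit, $M\to\infty$ with $N/M\to n>0$, for rates with a
continuum limit as considered in Ref.~\cite{Schnell}. Each state carries a label $x_i$, for
instance its energy, in a compact metric space $X$. We assume that the measures
$\lambda_M=M^{-1}\sum_i\delta_{x_i}$ converge weakly to a density of states $\lambda$, and
that the distance from each point of $X$ to the nearest label tends to zero. Discrete levels
outside a band are allowed; they are isolated points of zero $\lambda$-measure. The rates are
\begin{equation}\label{eq:class}
R_{ij}=1+\tfrac12\alpha(x_i,x_j)\qquad(i\ne j),
\end{equation}
where $\alpha$ is any continuous antisymmetric function with $|\alpha|<2$. The restriction is
that $R_{ij}+R_{ji}$ is constant. The asymmetry $A$, which decides the selection, is free.

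For a measure $\rho$ write $(\alpha\rho)(x)=\int\alpha(x,x')\rho(\rd x')$. The net loss rate
at $x$, in units of $M$, is
\begin{equation}\label{eq:kappa}
\kappa=1-\tfrac12\alpha\lambda-\alpha\rho .
\end{equation}
We call a positive measure $\rho$ of total mass $n$ a \emph{solution} if $\kappa\ge0$ on $X$,
$\kappa>0$ $\lambda$-almost everywhere, and
\begin{equation}\label{eq:solution}
\rho=f\lambda+\rho_c,\qquad f=\frac{n+\frac12\alpha\rho}{\kappa},
\end{equation}
where $\rho_c\ge0$ is concentrated on $\{\kappa=0\}$. The cloud $f$ obeys the stationary
mean-field equation, and $\rho_c$ is the condensate.

\emph{Theorem 2.} Let $\rho_M=M^{-1}\sum_i\nb_i\delta_{x_i}$ be formed from the exact steady
state for the rates (\ref{eq:class}).

(a) Every weak accumulation point of $\rho_M$ is a solution. In particular, a solution exists.

(b) All solutions have the same cloud $f\lambda$ and the same condensate density
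$\rho_c(X)$. The difference $\delta$ of two solutions has zero total mass, and $\alpha\delta$
vanishes on the supports of $\lambda$ and of $\delta$.

(c) The cloud is self-averaging. Along a convergent subsequence,
$M^{-1}\sum_i\varphi(x_i)n_i\to\int\varphi f\,\rd\lambda$ in probability, for every
continuous $\varphi$ that vanishes near $\{\kappa=0\}$.

The mean-field occupations are therefore exact in this limit, although the gas can be far
from detailed balance and no formula for $p_\bn$ is available. When (b) forces $\delta=0$, as
in both examples below, the whole sequence $\rho_M$ converges.

As a first example, take a flat band of $M-3$ states with label $0$ and three single levels
$1,2,3$. Choose
\begin{gather*}
\alpha(2,1)=\alpha(3,2)=\alpha(1,3)=\alpha(1,0)=1,\\
\alpha(2,0)=\alpha(3,0)=\tfrac12 .
\end{gather*}
The limits $c_a=\lim\nb_a/M$ exist, and $(c_1,c_2,c_3)$ equals
\begin{equation}\label{eq:example}
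\begin{cases}
(0,\,0,\,0), & n\le\frac12,\\[2pt]
\big(n-\frac12,\,0,\,0\big), & \frac12\le n\le1,\\[2pt]
\big(\frac{5-2n}{6},\,\frac{2n-2}{3},\,0\big), & 1\le n\le\frac74,\\[2pt]
\big(\frac{n-1}{3},\,\frac{4n-1}{12},\,\frac{4n-7}{12}\big), & n\ge\frac74 .
\end{cases}
\end{equation}
The exact steady state has three sharp transitions. In the third regime two condensates
coexist over a finite range of densities, and the first one shrinks as particles are added.
An even number of condensates was found before in the mean-field theory of pumped cavities
\cite{Leymann,V18}. Here it occurs rigorously and at conserved particle number. The
odd-number rule is recovered at high density.

The second example concerns dimensionality. Baths of two-level systems with a flat spectral
density, coupled with equal strength to all pairs of states, give golden-rule rates
\begin{equation}\label{eq:spin}
R_{ij}=\sum_s\frac{2\gamma_s}{1+e^{\beta_s(E_i-E_j)}},\qquad\sum_s\gamma_s=1 .
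\end{equation}
These are of the form (\ref{eq:class}) for any inverse temperatures $\beta_s$, positive or
negative. Take finitely many baths with $\beta_s>0$, and the energies $E_i$ of a
$d$-dimensional hypercubic tight-binding lattice. For $d\ge3$ there is then a finite $n_0$
such that a condensate of density at least $n-n_0$ sits at the bottom of the band. For
$d\le2$ there is no condensate at any density. At a band edge, condensation is meant in the
generalized sense \cite{BLP}: a finite density of particles occupies an arbitrarily narrow
energy window.

Several problems remain open. The exponents in Theorem~1 are not claimed to be optimal, and
the form of the crossover at $g\sim1$ is not determined. We have not shown that a band-edge
condensate occupies a single mode. Finally, for a nonconstant $R_{ij}+R_{ji}$ our argument
establishes a transition in the gapped case but does not locate it. It would be interesting
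to know whether mean-field theory remains exact there, or whether persistent oscillations of
the condensates shift the critical densities.

\section{Supplemental Material}

\subsection{Exact inequalities for the steady state}

Equation~(\ref{eq:master}) describes a finite irreducible Markov chain with generator
\begin{equation*}
\cL F(\bn)=\sum_{i,j}R_{ij}\,n_j(n_i+1)\,[F(\bn_{ij})-F(\bn)].
\end{equation*}
Hence $p_\bn>0$ in the steady state, and $\la\cL F\ra=0$ for every $F$.

\paragraph{Gain inequality:}
Take the harmonic number $F=\sum_{l=1}^{n_i}1/l$. Its increments cancel the Bose factors of
state $i$:
\begin{align*}
\cL F&=\sum_jR_{ij}n_j-1_{\{n_i>0\}}\sum_jR_{ji}(n_j+1)\\
&\ge(A\bn)_i-\Gamma_i .
\end{align*}
Averaging gives Eq.~(\ref{eq:gain}). Equation~(\ref{eq:depletion}) follows from
$\nu^TA\nb=-\mu^T\nb$ and from $\mu_i=0$ on $S$.

\paragraph{Entropy inequality:}
Take $F=\ln p_\bn$ and use $\ln u\le(u-1)-(\sqrt u-1)^2$. This gives
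\begin{equation*}
\sum_{i,j}R_{ij}\mathcal E_{ij}\le
\sum_{i,j}R_{ij}\sum_\bn n_j(n_i+1)(p_{\bn_{ij}}-p_\bn),
\end{equation*}
where
\begin{equation*}
\mathcal E_{ij}=\sum_\bn n_j(n_i+1)\big(\sqrt{p_{\bn_{ij}}}-\sqrt{p_\bn}\big)^2 .
\end{equation*}
The substitution $\bn\to\bn_{ij}$ shows that $\mathcal E_{ij}=\mathcal E_{ji}$ and that
$\sum_\bn n_j(n_i+1)p_{\bn_{ij}}=\la n_i(n_j+1)\ra$. Therefore
\begin{equation*}
\sum_\bn n_j(n_i+1)(p_{\bn_{ij}}-p_\bn)=\nb_i-\nb_j ,
\end{equation*}
and so $\sum_{i<j}(R_{ij}+R_{ji})\mathcal E_{ij}\le\sum_{i,j}\nb_iA_{ij}$. Now write
$p'-p=(\sqrt{p'}-\sqrt p)(\sqrt{p'}+\sqrt p)$ in the last display. The Cauchy-Schwarz
inequality gives $(\nb_i-\nb_j)^2\le2T_{ij}\mathcal E_{ij}$, which proves
Eq.~(\ref{eq:entropy}).

\paragraph{Transition in the gapped case:}
From $\la\cL n_i\ra=0$ we get
\begin{equation*}
\Gamma_i\nb_i=(R\nb)_i+\la n_i(A\bn)_i\ra\le r_+N(1+\nb_i).
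\end{equation*}
Since $\Gamma_i\ge(M-1)r_-$, the $\nb_i$ are bounded for $n<r_-/r_+$.

At any density, Eq.~(\ref{eq:depletion}) gives $\sum_{k\notin S}\nb_k\le r_+M/\Delta$. The
numbers $\nu_i[\Gamma_i-(A\nb)_i]$ are non-negative, and their sum is at most $r_+M$ because
$\nu^TA\nb\ge0$. Hence $|(A\nb)_i|\le r_+M/\nu_i$ for $i\in S$, and $A_S\nb_S=O(M)$ uniformly
in $N$. The kernel of $A_S$ is spanned by $\nu$, and $\sum_{i\in S}\nb_i=N-O(M)$. It follows
that $\nb=N\nu+O(M)$.

\subsection{Typical properties of random rates}

We choose the unit of time so that $A_{ij}$ has variance one, and set $\Ah=A/\sqrt M$. For
vectors let $[u]=M^{-1}\sum_iu_i$, $\|u\|_p=[|u|^p]^{1/p}$, and $\|u\|=\|u\|_2$. Products and
positive parts $u_+$ are taken componentwise. The constants $c,C>0$ depend only on the
distribution of the rates and may change from line to line. ``With high probability''
(w.h.p.) means with probability tending to one as $M\to\infty$.

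The $A_{ij}$ with $i<j$ are independent, symmetric, and log-concave. Linear images of
log-concave vectors are log-concave. We use two facts from Ref.~\cite{LV}. A log-concave
density on $\mathbb R$ with variance one is at most $1$. A centered log-concave density on
$\mathbb R^2$ with identity covariance is bounded below by an absolute positive constant on
the disk of radius $1/9$. We also use the semicircle law and the convergence of the norm for
Hermitian Wigner matrices with finite fourth moments \cite{BS}.

\paragraph{Norms and connectivity:}
Let $r_0$ be the median of $R_{ij}+R_{ji}$, and write $i\sim j$ if $R_{ij}+R_{ji}\ge r_0$. This
defines a random graph with edge probability $1/2$ and adjacency matrix $W$. The following
statements hold w.h.p.

(i) $\|\Ah\|_{\rm op}\le3$ and $\|W-\frac12\bm1\bm1^T\|_{\rm op}\le C\sqrt M$.

(ii) $\Gamma_i\le CM$ for all $i$, and every two states have at least $M/5$ common neighbors.

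(iii) The vector $a=\Ah\bm1$ satisfies $\|a\|_6\le C$.

Here (i) is the Wigner norm bound, and (ii) follows from Chernoff's inequality and a union
bound. For (iii), write $a$ as the difference of the centered row sums and column sums of
$R/\sqrt M$. Each of these two vectors has independent components with bounded moments, so
Chebyshev's inequality applies.

Call $y$ \emph{$\varepsilon$-optimal} if $y\ge0$, $[y]=1$, and $(\Ah y)_i\le\varepsilon$ for
all $i$. By Eq.~(\ref{eq:gain}) and (ii),
\begin{equation}\label{eq:epsopt}
y=\nb/n\ \text{ is $\varepsilon$-optimal with }\ \varepsilon=C/g .
\end{equation}
The vector $y^*=M\nu$ is $0$-optimal. We put $w=-\Ah y^*\ge0$.

\paragraph{Delocalization:}
W.h.p., for all $\varepsilon\ge0$, every $\varepsilon$-optimal $y$ satisfies
\begin{equation}\label{eq:deloc}
\|y\|\le C(1+\varepsilon).
\end{equation}
The proof uses the familiar splitting into sparse and spread vectors \cite{RV}. Fix $v$ with
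$\|v\|=1$ and at most $\eta M$ nonzero entries, where $\eta\le1/4$. Outside its support, the
$(\Ah v)_i$ are independent and symmetric with density at most $1$. Each of them exceeds $1/4$
with probability at least $1/4$. So at least $M/8$ of them do, except with probability
$e^{-cM}$, and then $\|(\Ah v)_+\|\ge1/12$.

The set of these $v$ has a $\frac1{72}$-net with at most $(145e/\eta)^{\eta M}$ points. For a
small fixed $\eta$, a union bound and (i) give w.h.p.
\begin{equation*}
\|(\Ah v)_+\|\ge\|v\|/24
\end{equation*}
for all $v$ with at most $\eta M$ nonzero entries. Apply this to $v=y\,1_{\{y>1/\eta\}}$.
Since $\|y-v\|^2\le1/\eta$, we get $\|v\|\le24(\varepsilon+3\eta^{-1/2})$, which proves
Eq.~(\ref{eq:deloc}).

\paragraph{Conditioning on the selected set:}
We use the sign symmetry of Refs.~\cite{V13,Brandl}. Fix a set $S$ of odd size. Almost surely
the kernel of $A_S$ is spanned by one vector $\xi$ without zero entries, and
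$\sum_{j\in S}A_{kj}\xi_j\ne0$ for $k\notin S$. Let $\Omega_S$ be the event that $S$ is the
selected set. It means that $\xi$ can be chosen positive and that all these sums are then
negative.

The maps $A\to DAD$, with $D$ a diagonal matrix of signs, preserve the law of $A$. Exactly two
choices of $D$ take a given $A$ into $\Omega_S$. This has two consequences. First,
$\Omega_S$ has probability $2^{1-M}$, so that $|S|/M\to1/2$ in probability. Second,
conditioning on $\Omega_S$ does not change the law of the singular values of $A_S$ or of the
ratios $|\xi_i/\xi_j|$.

Moreover, given $\Omega_S$ and $A_S$, the rows $(A_{kj})_{j\in S}$ with $k\notin S$ are
independent, each conditioned only on $(\Ah y^*)_k<0$. The entries between non-selected states
remain independent and unconditioned.

\paragraph{Small singular values and small margins:}
Fix a small $\theta>0$. The semicircle law for $i\Ah_S$ shows that w.h.p.
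\begin{equation}\label{eq:sing}
\#\{\text{singular values of }\Ah_S\text{ in }[0,\theta]\}\le\theta M .
\end{equation}
Given $\Omega_S$ and $A_S$, the $w_k$ with $k\notin S$ are independent. Their densities are at
most $2$, because $\|y^*\|\ge1$. So for each fixed $t>0$, w.h.p.
\begin{equation}\label{eq:smallw}
\#\{k\notin S:\ w_k\le t\}\le3tM .
\end{equation}

Next take $i\ne j$ in $S$. The skew-symmetric matrix $A_{S\setminus\{i,j\}}$ has odd size, so
it has a null vector $\chi$ of Euclidean length one. Multiplying the rows
$l\in S\setminus\{i,j\}$ of $A_S\xi=0$ by $\chi_l$ and summing gives
\begin{equation*}
Z_i\xi_i+Z_j\xi_j=0,\qquad Z_i=\sum_l\chi_lA_{li}.
\end{equation*}
Given $\chi$, the variables $Z_i$ and $Z_j$ are independent, with variance one and density at
most $1$. Hence $|\xi_i|\le t|\xi_j|$ has probability at most $2t$, and this remains true
given $\Omega_S$. The expected number of pairs in $S$ with $y^*_i\le\theta^2$ and
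$y^*_j\ge1/2$ is therefore at most $4\theta^2M^2$.

By Eq.~(\ref{eq:deloc}) and $[y^*]=1$, w.h.p.\ at least $cM$ indices have $y^*_j\ge1/2$.
Define the margins $z=y^*+w>0$. Markov's inequality and Eq.~(\ref{eq:smallw}) now show that
\begin{equation}\label{eq:margins}
\#\{i:\ z_i\le\theta^2\}\le\theta M
\end{equation}
with probability at least $1-C\theta-o(1)$.

\subsection{Stability of the selection pattern}

We prove the following statement for every sufficiently small fixed $\theta>0$. With
probability at least $1-C\theta-o(1)$, every $\theta^5$-optimal $y$ satisfies
\begin{equation}\label{eq:stability}
\|y-y^*\|\le C\sqrt\theta .
\end{equation}
We may assume (i), Eqs.~(\ref{eq:sing}) and (\ref{eq:margins}), and $|S|\le2M/3$. By
Eq.~(\ref{eq:deloc}) we may also assume $\|y\|,\|y^*\|\le C_1$ for a constant $C_1\ge1$. The
idea is that $y$ lies close to one of few subspaces of small dimension, and that on these
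subspaces the non-selected states exclude all directions except that of $y^*$.

\paragraph{Reduction to small subspaces:}
Put $q_i=\theta^5-(\Ah y)_i$ for $i\in S$ and $q_i=y_i$ for $i\notin S$. Then $q\ge0$. Skew
symmetry gives $[y^*\,\Ah y]=[wy]$, and hence $[zq]=\theta^5$. The set
\begin{equation*}
K=\{i:\ z_i\le\theta^2\ \text{ or }\ z_iq_i>\theta^4\}
\end{equation*}
thus has at most $2\theta M$ elements, and $q_i\le\theta^2$ outside $K$.

Let $y'$ be the restriction of $y$ to $S\cup K$. Let $B_K$ be the submatrix of $\Ah$ with rows
$S\setminus K$ and columns $S\cup K$. We have $\|y-y'\|\le\theta^2$, and
$|(\Ah y)_i|\le\theta^2$ on $S\setminus K$. Hence $\|B_Ky'\|\le4\theta^2$.

Let $V_K\subset\mathbb R^{S\cup K}$ be the orthogonal complement of the right singular vectors
of $B_K$ with singular value above $\theta$. Then $y'$ is within $4\theta$ of $V_K$, and $y$
is within $5\theta$. Deleting a row lowers the number of singular values above $\theta$ by at
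most one, and adding a column does not lower it. So Eq.~(\ref{eq:sing}) gives
\begin{equation*}
\dim V_K\le|K|+\theta M\le3\theta M .
\end{equation*}

\paragraph{Excluding other directions:}
Fix $S$ and any set $K$ with $|K|\le2\theta M$. Condition on $\Omega_S$, on a matrix $A_S$
obeying Eq.~(\ref{eq:sing}), and on the entries between $S$ and $K\setminus S$. This fixes
$V_K$ and $y^*$. There remain at least $M/4$ rows $k\notin S\cup K$. Their restrictions to the
columns $S\cup K$ are independent, each conditioned only on $(\Ah y^*)_k<0$.

Let $v\in V_K$ have $\|v\|\le C_1$ and distance at least $\sqrt\theta$ from the line
$\mathbb Ry^*$. Write $v=v_1e_1+v_2e_2$, with $e_1=y^*/\|y^*\|$, a unit vector
$e_2\perp e_1$, and $v_2\ge\sqrt\theta$. Before the conditioning on its sign, the pair
$(Y_1,Y_2)=((\Ah e_1)_k,(\Ah e_2)_k)$ is centered and log-concave with identity covariance.
The rectangle
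\begin{equation*}
-\frac{\sqrt\theta}{40C_1}<Y_1<0,\qquad\frac1{20}<Y_2<\frac1{10}
\end{equation*}
lies in the disk of radius $1/9$. Its probability is thus at least $c\sqrt\theta$, and
conditioning on $Y_1<0$ only increases it. On this rectangle $(\Ah v)_k\ge\sqrt\theta/40$.

By Chernoff's inequality, at least $c\sqrt\theta M$ rows fall in the rectangle, except with
probability $e^{-c\sqrt\theta M}$. In that case
\begin{equation}\label{eq:violation}
\|(\Ah v)_+\|\ge c\,\theta^{3/4}.
\end{equation}
The ball of radius $C_1$ in $V_K$ has a $\theta$-net with at most $(3C_1/\theta)^{3\theta M}$
points, and there are at most $(e/2\theta)^{2\theta M}$ sets $K$. For small $\theta$ we have
$\theta\ln(1/\theta)\ll\sqrt\theta$. So w.h.p.\ Eq.~(\ref{eq:violation}) holds for all $K$ and
for all net points at distance at least $\sqrt\theta$ from $\mathbb Ry^*$.

\paragraph{Conclusion:}
A $\theta^5$-optimal $y$ is within $6\theta$ of some net point $v$. This point satisfies
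\begin{equation*}
\|(\Ah v)_+\|\le\theta^5+18\theta<c\,\theta^{3/4},
\end{equation*}
so it lies within $\sqrt\theta$ of $\mathbb Ry^*$. Hence $\|y-ty^*\|\le7\sqrt\theta$ for some
real $t$. Since $[y]=[y^*]=1$, also $|1-t|\le7\sqrt\theta$. This proves
Eq.~(\ref{eq:stability}).

\subsection{Threshold density of the random-rate model}

We now prove Theorem~1. Let $y=\nb/n$ and $u=y-1$. The events used below do not depend on $N$.
By Eqs.~(\ref{eq:epsopt}) and (\ref{eq:deloc}),
\begin{equation}\label{eq:ynorm}
\|u\|\le\|y\|\le C\sqrt M/n_* .
\end{equation}
Since $[a]=0$, Eq.~(\ref{eq:entropy}) implies
\begin{equation}\label{eq:edges}
\sum_{i<j,\ i\sim j}\frac{(\nb_i-\nb_j)^2}{2T_{ij}}\le\frac{gM^2}{r_0}\,[au].
\end{equation}

\paragraph{Part (a):}
We may assume $g\le1$. Apply the triangle inequality through the common neighbors of each
pair. By (ii),
\begin{equation*}
10\sum_{i<j,\ i\sim j}|\nb_i-\nb_j|\ge\sum_{i<j}|\nb_i-\nb_j|\ge\frac{MN}{2}\|u\|_1 .
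\end{equation*}
Also $\sum_{i<j}T_{ij}\le N^2+MN\le2N^2$. The Cauchy-Schwarz inequality and
Eq.~(\ref{eq:edges}) give $\|u\|_1^2\le Cg[au]$. By H\"older's inequality, (iii), and
Eq.~(\ref{eq:ynorm}),
\begin{equation*}
[au]\le\|a\|_6\,\|u\|_1^{2/3}\|u\|^{1/3}\le Cg^{-1/3}\|u\|_1^{2/3}.
\end{equation*}
Thus $\|u\|_1\le Cg^{1/2}$, which is Eq.~(\ref{eq:uniform}).

\paragraph{Part (b), lower bound:}
We may assume $\tau\le1/8$ and $\tau n_*\ge1$, since otherwise there is nothing to prove. By
(i),
\begin{equation*}
\sum_k\big((W\nb)_k-N/2\big)^2\le CN^2\|y\|^2 .
\end{equation*}
So $(W\nb)_k\ge N/4$ for all $k$, with at most $CM/n_*^2\le C\tau M$ exceptions. Consider a
non-exceptional $k$ with $\nb_k+1\le\tau n_*$. Then
\begin{equation*}
\sum_{j\sim k}(\nb_j-\nb_k)\ge\frac N8,\qquad\sum_{j\ne k}T_{kj}\le3N\tau n_* ,
\end{equation*}
and the Cauchy-Schwarz inequality gives
\begin{equation*}
\sum_{j\sim k}\frac{(\nb_j-\nb_k)^2}{2T_{kj}}\ge\frac{N}{384\,\tau n_*}.
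\end{equation*}
By Eq.~(\ref{eq:ynorm}), the right-hand side of Eq.~(\ref{eq:edges}) is at most $CNM/n_*$.
Each edge is counted at most twice, so there are at most $C\tau M$ such states $k$.

\paragraph{Part (b), upper bound:}
Equation~(\ref{eq:depletion}) and (ii) give $\sum_{k\notin S}w_k\nb_k\le CM^{3/2}$. Hence at
most $C\sqrt\tau M$ states have both $w_k>\sqrt\tau$ and $\nb_k>\sqrt M/\tau$. By
Eq.~(\ref{eq:smallw}), at most $3\sqrt\tau M$ non-selected states have $w_k\le\sqrt\tau$.
Finally, at most $\tau M$ states have $\nb_k>n/\tau$. This proves Eq.~(\ref{eq:typical}).

\paragraph{Part (c) and the threshold:}
For large $G$, combine Eqs.~(\ref{eq:epsopt}) and (\ref{eq:stability}) with $\theta^5=C/G$,
and use $\sum_i|\nb_i/N-\nu_i|=\|y-y^*\|_1$. For bounded $G$ the claim is trivial after
increasing $C$. This gives Eq.~(\ref{eq:selected}) and the sufficiency in
Eq.~(\ref{eq:threshold}).

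For the necessity, suppose that $g\le g_1$ along a subsequence, with $g_1\ge1$. Passing to a
further subsequence, $n$ is bounded or tends to infinity. In the first case $g\to0$, and by
(a) the non-selected states hold half of the particles in the limit. In the second case take
a small fixed $\tau$ in (b). W.h.p.\ at least $M/4$ non-selected states then have
$\nb_k\ge\tau n/(2g_1)$. In both cases $\sum_{k\notin S}\nb_k/N$ stays away from zero.

\subsection{Thermodynamic limit}

We now prove Theorem~2. It is convenient to add half a particle to each state. Define
\begin{gather*}
\hat\sigma=\frac1M\sum_i\big(n_i+\tfrac12\big)\delta_{x_i},\qquad
\hat\kappa=1-\alpha\hat\sigma,\\
b_M=\frac NM+\frac12-\frac14\alpha\lambda_M ,
\end{gather*}
and put $\sigma_M=\la\hat\sigma\ra$ and $\kappa_M=\la\hat\kappa\ra$. Inserting
Eq.~(\ref{eq:class}) into the generator gives the exact identity
\begin{equation}\label{eq:drift}
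\cL n_i=M\big[b_M(x_i)-\big(n_i+\tfrac12\big)\hat\kappa(x_i)\big].
\end{equation}
The source term $b_M$ does not fluctuate. This is where the constant sum of the rates enters.

Take a subsequence with $\rho_M\to\rho$. Then $\sigma_M\to\sigma=\rho+\lambda/2$, a measure of
mass $m=n+1/2$. By equicontinuity, $\kappa_M\to\kappa=1-\alpha\sigma$ and
$b_M\to b=m-\alpha\lambda/4$ uniformly. Note that $n<b<n+1$. Equation~(\ref{eq:gain}) gives
\begin{equation*}
M\kappa_M(x_i)=1+\Gamma_i-(A\nb)_i>0 .
\end{equation*}
Since the labels approach every point of $X$, it follows that $\kappa\ge0$ on $X$. The
antisymmetry of $\alpha$ gives the sum rule
\begin{equation}\label{eq:sumrule}
\int\kappa\,\rd\sigma=m=\int b\,\rd\lambda .
\end{equation}
The plan is to bound the integrand on the left from below, cell by cell, by the integrand on
the right. The sum rule then forces equality.

\paragraph{Inequality for a cell:}
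Partition $X$ into finitely many Borel cells $Q$ of small diameter whose boundaries have zero
$\sigma$-measure, and hence zero $\lambda$-measure. Let $\omega$ bound the oscillation of
$\hat\kappa$ on any cell, for all configurations and all large $M$. By uniform continuity,
$\omega$ can be taken to zero with the diameter. Write $b(Q)=\int_Qb\,\rd\lambda$ and
$b_M(Q)=\int_Qb_M\,\rd\lambda_M$.

Suppose that $\lambda(Q)>0$. Then $\hat\sigma(Q)\ge\lambda_M(Q)/2$ is bounded away from zero.
It changes in steps of $1/M$ at a total rate $O(M^2)$. Taylor expansion and
Eq.~(\ref{eq:drift}) give, uniformly in the configuration,
\begin{equation*}
\frac{\cL\ln\hat\sigma(Q)}{M}
=\frac{b_M(Q)-\int_Q\hat\kappa\,\rd\hat\sigma}{\hat\sigma(Q)}+O(1/M).
\end{equation*}
Averaging in the steady state, we find for every $x\in Q$ that
\begin{equation*}
b_M(Q)\,\la1/\hat\sigma(Q)\ra\le\kappa_M(x)+\omega+O(1/M).
\end{equation*}
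Integrate this over $x\in Q$ with respect to $\sigma_M$ and let $M\to\infty$. The result is
\begin{equation}\label{eq:cell}
b(Q)(1+V_Q)\le\int_Q\kappa\,\rd\sigma+\omega\,\sigma(Q),
\end{equation}
where
\begin{equation*}
V_Q=\limsup_{M\to\infty}\,\sigma_M(Q)\la1/\hat\sigma(Q)\ra-1 .
\end{equation*}
Jensen's inequality gives $V_Q\ge0$. For cells with $\lambda(Q)=0$ we set $V_Q=0$, and
Eq.~(\ref{eq:cell}) holds because $\kappa\ge0$.

\paragraph{Part (a):}
Summing Eq.~(\ref{eq:cell}) over the cells and using Eq.~(\ref{eq:sumrule}) gives
\begin{equation}\label{eq:variance}
\sum_Qb(Q)V_Q\le\omega m .
\end{equation}
Moreover, the numbers $\int_Q\kappa\,\rd\sigma-b(Q)$ sum to zero, and each is at least
$-\omega\sigma(Q)$. So their absolute values sum to at most $2\omega m$. Testing against
continuous functions and letting the diameter tend to zero, we obtain the identity of measures
\begin{equation}\label{eq:identity}
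\kappa\,\sigma=b\,\lambda .
\end{equation}
Since $b>0$, the set $\{\kappa=0\}$ has zero $\lambda$-measure. Hence
$\sigma=(b/\kappa)\lambda+\rho_c$, with $\rho_c\ge0$ concentrated on that set. Because
$b/\kappa-1/2=f$, this is Eq.~(\ref{eq:solution}). Accumulation points exist since $X$ is
compact.

\paragraph{Part (b):}
Let $\rho$ and $\rho'$ be solutions. Antisymmetry gives
$\int\kappa\,\rd\sigma'+\int\kappa'\,\rd\sigma=2m=2\int b\,\rd\lambda$. Inserting the form of
$\sigma$ and $\sigma'$ turns this into
\begin{equation*}
\int b\,\frac{(\kappa-\kappa')^2}{\kappa\kappa'}\,\rd\lambda
+\int\kappa\,\rd\rho_c'+\int\kappa'\,\rd\rho_c=0 .
\end{equation*}
All three terms are non-negative, so each vanishes. Thus $\kappa=\kappa'$ on the support of
$\lambda$, and the clouds agree. Both condensates lie in $\{\kappa=\kappa'=0\}$. The remaining
claims follow from $\delta=\rho_c-\rho_c'$ and $\alpha\delta=\kappa'-\kappa$.

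\paragraph{Part (c):}
Let $U=\hat\sigma(Q)/\sigma_M(Q)$. Since $\la U\ra=1$,
\begin{equation*}
\la|U-1|\ra^2\le\la U\ra\,\la(U-1)^2/U\ra=\la1/U\ra-1 .
\end{equation*}
For a fine partition, $\kappa\ge\kappa_0>0$ on all cells that meet the support of $\varphi$,
with $\kappa_0$ independent of the partition. On these cells $\sigma(Q)\le b(Q)/\kappa_0$ by
Eq.~(\ref{eq:identity}). Let $\omega_\varphi$ bound the oscillation of $\varphi$ on any cell.
Equation~(\ref{eq:variance}) and the Cauchy-Schwarz inequality give
\begin{equation*}
\limsup_{M\to\infty}\Big\la\Big|\int\varphi\,\rd(\hat\sigma-\sigma_M)\Big|\Big\ra
\le2m\omega_\varphi+\frac{m\sqrt\omega}{\kappa_0}\max|\varphi| .
\end{equation*}
The right-hand side tends to zero with the diameter of the cells. This completes the proof.

\subsection{Solution of the two examples}

\paragraph{Three levels and a flat band:}
Here $\lambda=\delta_0$. Put $h=n+\frac12-c_1-c_2-c_3$. Then
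\begin{align*}
\kappa(1)&=1-h+c_2-c_3,\\
\kappa(2)&=1-h/2-c_1+c_3,\\
\kappa(3)&=1-h/2+c_1-c_2 .
\end{align*}
In the four regimes of Eq.~(\ref{eq:example}) one has $h=n+\frac12$, $1$, $(2n+1)/3$, and
$\frac32$. Substitution shows that $c_a\ge0$, $\kappa(a)\ge0$, and $c_a\kappa(a)=0$ for
$a=1,2,3$. Equation~(\ref{eq:sumrule}) then gives $h\kappa(0)=n+\frac12=b(0)$, which is the
equation for the cloud. So Eq.~(\ref{eq:example}) is a solution.

A difference $\delta$ of two solutions lives on $\{1,2,3\}$, has zero mass, and obeys
$\alpha\delta=0$ on its support. The restriction of $\alpha$ to two levels is invertible, and
on three levels its kernel is spanned by $(1,1,1)$. Hence $\delta=0$. Each level is an
isolated point carrying a single state, so $\nb_a/M\to c_a$.

\paragraph{Lattice gas coupled to several baths:}
Let $X$ be the band, with lower edge $E_0$. Equation~(\ref{eq:spin}) corresponds to
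\begin{equation*}
\alpha(E,E')=2\sum_s\gamma_s\tanh[\beta_s(E'-E)/2].
\end{equation*}
If all $\beta_s>0$, then $s_-\le-\partial_E\alpha\le s_+$ on $X\times X$ with positive
constants $s_\pm$. Every solution therefore has $s_-m\le\rd\kappa/\rd E\le s_+m$. So $\kappa$
can vanish only at $E_0$, and the solution is unique by Theorem~2(b).

The density of states behaves as $(E-E_0)^{d/2-1}$ near the edge. Hence
$I=\int\lambda(\rd E)/(E-E_0)$ is finite exactly for $d\ge3$. In that case
\begin{equation*}
f\le\frac b\kappa\le\frac{2}{s_-(E-E_0)},
\end{equation*}
and so $\rho_c(\{E_0\})\ge n-n_0$ with $n_0=2I/s_-$. For $d\le2$, the assumption
$\kappa(E_0)=0$ would give $\int(b/\kappa)\,\rd\lambda=\infty$, contradicting $\sigma(X)=m$.
Thus $\kappa>0$ throughout the band and $\rho_c=0$.

\end{document}
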